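\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hil}{\mathcal{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Sharp duality for distributing mass]{Sharp duality for distributing mass under a pointwise bound and an application to Frostman's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergqvist and Malman proved that the largest mass which fits under a roof function on $\R^n$, subject to a gauge bound on cubes, equals the least cost of a semi-cover by cubes up to a factor $3^n$. We show that the best possible factor has order exactly $n\log n$, and that it equals $1$ on the real line. If the cubes are allowed to carry weights, the duality is an identity in every dimension. As an application, the best constant in the classical Frostman lemma for cubes has order $n \log n$ when the exponent is a fixed proportion of $n$.
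\end{abstract}

\maketitle

\section{Introduction}

\subsection{A classical result and its constant}
Throughout, a \emph{cube} $c\subset\R^n$ is closed and has sides parallel to the axes, $\ell(c)$ is its side length and $|c|$ is its volume. For $0<\beta<n$, the Hausdorff content $\hil^\beta_\infty(E)$ of a set $E$ is the infimum of $\sum_j\ell(c_j)^\beta$ over countable covers of $E$ by cubes. A positive measure $\mu$ carried by $E$ and satisfying
\begin{equation}\label{E:Frost}
\mu(c)\le \ell(c)^\beta\quad\text{for all cubes } c
\end{equation}
has mass at most $\hil^\beta_\infty(E)$. Frostman's lemma provides a converse: if $E$ is compact, one such measure satisfies
\begin{equation}\label{E:FrostConst}
\hil^\beta_\infty(E)\le K^*\mu(E),
\end{equation}
with $K^*$ independent of $E$ (see \cite[Chapter 8]{Mat}). The standard dyadic proof gives a constant exponential in $n$.

Bergqvist and Malman \cite{BM} extended the lemma to densities lying below a prescribed function, again with an exponential constant. They used the extension to settle a conjecture of Kriete and MacCluer on weighted polynomial approximation, and Malman later applied it to cyclicity problems in \cite{Mal}. It is remarked in \cite{BM} that the constant is not optimal. Our purpose is to find its true order of growth.

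\subsection{Primal problem}
We work in the setting of \cite{BM}. A \emph{gauge function} is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$, for which
\begin{gather}
h(x)/x \text{ is decreasing},\tag{R1}\label{R1}\\
h(x)/x\to\infty \text{ as } x\to0.\tag{R2}\label{R2}
\end{gather}
We use \eqref{R1} in the form $h(tx)\le t\,h(x)$ for $t\ge1$. A \emph{roof function} is any measurable $R:\R^n\to[0,\infty]$ with compact support.

\begin{defn}
The class $\FF_n(R,h)$ consists of the measurable functions $f$ with $0\le f\le R$ almost everywhere and $\int_c f\le h(|c|)$ for all cubes $c$. We put
\[
S_h(R):=\sup\{\|f\|_1: f\in\FF_n(R,h)\}.
\]
\end{defn}

\subsection{Dual problems}
The \emph{cost} of a countable family of cubes $\{c_j\}$ is $\sum_jh(|c_j|)$. In the dual problem of \cite{BM}, one pays this cost together with the part of the roof left uncovered:
\[
M_h(R):=\inf_{\{c_j\}}\Big(\sum_j h(|c_j|)+\int_{\R^n\setminus\bigcup_jc_j}R\Big).
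\]
We also need a relaxation. A \emph{weighted family} is a countable family of cubes $c_j$ with weights $a_j\in[0,\infty)$. Its covering function and its cost are
\[
\phi=\sum_j a_j1_{c_j},\qquad A=\sum_ja_jh(|c_j|).
\]
With the convention $\infty\cdot0=0$, we set
\[
W_h(R):=\inf\Big(A+\int_{\R^n}R\,(1-\phi)_+\Big),
\]
the infimum being over all weighted families.

\subsection{Sharp duality theorem}
Every $f\in\FF_n(R,h)$ satisfies $f\le f\phi+R(1-\phi)_+$ almost everywhere, and an ordinary family is a weighted family with all weights equal to $1$. Hence
\begin{equation}\label{E:Weak}
S_h(R)\le W_h(R)\le M_h(R).
\end{equation}
Let $K_n$ be the least constant such that
\[
M_h(R)\le K_n\, S_h(R)
\]
for all gauge functions $h$ and all roof functions $R$ on $\R^n$. The main theorem of \cite{BM} says that $K_n\le3^n$, and we know of no later improvement. The following is our main result.

\begin{thm}\label{T:Main}
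\leavevmode
\begin{enumerate}[(i)]
\item In every dimension, $S_h(R)=W_h(R)$.
\item On the real line, $S_h(R)=M_h(R)$. That is, $K_1=1$.
\item There are absolute constants $\gamma,C>0$ such that, for all $n\ge2$,
\[
\gamma\, n\log n\le K_n\le n\log n+n\log\log n+Cn.
\]
\end{enumerate}
\end{thm}

The lower bound holds already for $h(x)=\sqrt x$ and a roof taking only the values $0$ and $\infty$. We do not determine whether $K_n/(n\log n)$ converges. An upper bound of order $n\log n$ remains valid when cubes are replaced by homothets of any convex body, for instance by Euclidean balls (Remark \ref{R:Bodies}).

\subsection{Application to Frostman's lemma}
Let $K^*(n,\beta)$ be the best constant in \eqref{E:FrostConst}. Let $K(n,\beta)$ be defined like $K_n$, but for the single gauge $h(x)=x^{\beta/n}$.

\begin{thm}\label{T:Frostman}
There is an absolute constant $\gamma>0$ with the following property. If $0<\beta<n$ and $D=\min(\beta,n-\beta)$, then both $K^*(n,\beta)$ and $K(n,\beta)$ lie between
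\[
\gamma\, D\log D\qquad\text{and}\qquad 30\big(1+(n-\beta)\log 2n\big).
\]
\end{thm}

Thus, for fixed $\epsilon\in(0,1)$ and large $n$, both constants have order exactly $(n-\beta)\log n$ in the range $\epsilon n\le\beta\le n-n^\epsilon$.

\subsection{Earlier work and methods}

\subsubsection{Weighted covers and nets}
Weighted covers are a classical tool, see Federer \cite[2.10.24]{Fed}. Howroyd \cite{How} obtained Frostman measures from them by the Hahn--Banach theorem. Part (i) of Theorem \ref{T:Main} is a version of his idea for roof functions, and it takes the place of the flow and bottleneck arguments in \cite{BM}. The classical passage from weighted to ordinary covers enlarges the covering sets by a fixed factor, at a cost exponential in $\beta$. Frostman's lemma is also known with constant $1$ for the cubes of one fixed $m$-adic net; see \cite{ABG,Bad} for recent treatments. There an exponential factor appears when one passes from the net to arbitrary cubes or balls.

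\subsubsection{Random coverings}
The expression $n\log n+n\log\log n+O(n)$ is familiar from Rogers' theorem \cite{Rog} on covering $\R^n$ by translates of a convex body. We borrow his plan of choosing most of a cover at random and then repairing it. Artstein-Avidan and Slomka \cite{AS} and Nasz\'odi \cite{Nas} used related methods to compare fractional and ordinary covering numbers. Those results concern translates of one body, and they lose the logarithm of the size of a net in the set to be covered. We must treat all scales at once with a loss independent of the set. This is done in Lemma \ref{L:Round}, where the repair cubes come from a dyadic stopping time.

\subsubsection{Lower bounds}
It was recently shown in \cite{OAI} that some convex bodies have translative covering density of order $n\log n$. This gives no information about cubes, which tile space. Bukh, Gao, Liu, Pikhurko and Sun \cite{BGLPS} found the density $(1+o(1))n\log n$ for coverings by \emph{random} translates of a cube, whereas we need to rule out every cover. Our starting point is the logarithmic lower bound for covering arrays, as in Kleitman and Spencer \cite{KS}. The main new step is to add up this logarithmic loss over a number of cube sizes proportional to $n$.

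The upper bounds are proved in Section \ref{S:Upper} and the lower bounds in Section \ref{S:Lower}.

\section{Duality theorem}\label{S:Upper}

\subsection{An exact solution of the relaxed problem}
We use the following case of Fan's minimax theorem \cite{Fan}. Let $\mathcal B$ be a convex set and $\mathcal N$ a compact convex set. If $\mathcal L:\mathcal B\times\mathcal N\to\R$ is affine in each variable and continuous in the second, then $\min_{\mathcal N}\sup_{\mathcal B}\mathcal L=\sup_{\mathcal B}\min_{\mathcal N}\mathcal L$.

\begin{proof}[Proof of Theorem \ref{T:Main}(i)]
Fix a cube $c_0$ containing the support of $R$, and write $S=S_h(R)$, so that $S\le h(|c_0|)<\infty$. Let $X$ be the set of cubes which meet $c_0$ and are no larger than $c_0$, with single points admitted as degenerate cubes. Parametrized by center and side length, $X$ is a compact metric space. Let $X'\subset X$ consist of the non-degenerate cubes.

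Let $\mathcal B$ be the set of bounded measurable $f$ with $0\le f\le R$. For $f\in\mathcal B$, put
\[
Tf(c)=\frac1{h(|c|)}\int_cf\quad(c\in X'),\qquad Tf=0\text{ on }X\setminus X'.
\]
Since $Tf(c)\le\|f\|_\infty|c|/h(|c|)$, condition \eqref{R2} makes $Tf$ continuous on $X$. Let $\mathcal N$ be the weak-star compact set of positive Borel measures on $X$ of mass at most $S$, and set
\[
\mathcal L(f,\nu)=\|f\|_1+\int_X(1-Tf)\,d\nu.
\]
Given $f\in\mathcal B$, let $t=\max(1,\max_XTf)$. A cube outside $X$ either misses $c_0$ or is larger than $c_0$, so $f/t\in\FF_n(R,h)$. Thus $\|f\|_1\le tS$, and
\[
\min_{\nu\in\mathcal N}\mathcal L(f,\nu)=\|f\|_1-S(t-1)\le S.
\]
By the minimax theorem, a single $\nu\in\mathcal N$ satisfies $\mathcal L(f,\nu)\le S$ for all $f\in\mathcal B$. If $\phi_\nu(x)=\int_{X'}1_c(x)h(|c|)^{-1}d\nu(c)$, this reads
\[
\nu(X)+\int f\,(1-\phi_\nu)\le S.
\]
Taking $f=\min(R,N)1_{\{\phi_\nu<1\}}$ and letting $N\to\infty$, we get
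\begin{equation}\label{E:Nu}
\nu(X)+\int R\,(1-\phi_\nu)_+\le S.
\end{equation}

It remains to discretize $\nu$. Fix $\epsilon>0$ and list the cubes with rational center and side length as $c_1,c_2,\dots$. Let $X_j$ be the set of $c\in X'$ for which $j$ is the first index with $c\subset c_j$ and $|c_j|\le(1+\epsilon)|c|$. These Borel sets partition $X'$. Give $c_j$ the weight $a_j=\int_{X_j}h(|c|)^{-1}d\nu(c)$. Then $\phi\ge\phi_\nu$, and $A\le(1+\epsilon)\nu(X)$ by \eqref{R1}. So \eqref{E:Nu} gives $W_h(R)\le(1+\epsilon)S$. Together with \eqref{E:Weak}, this proves the claim.
\end{proof}

\subsection{Removing the weights}
We use the system of half-open dyadic cubes of all sizes in $\R^n$, and write $\hat q$ for the parent of $q$. Fix a real number $m\ge1$. Given a cube $c$, let $p$ be the integer power of $2$ with
\[
\ell(c)/(2m)<p\le \ell(c)/m,
\]
and call the dyadic cubes of side $p$ which meet $c$ the \emph{tiles} of $c$. They lie in the concentric cube $\tilde c$ of side $(1+2/m)\ell(c)$, and their number is at most $(\ell(c)/p+2)^n$. Consequently
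\begin{equation}\label{E:Lambda}
\sum_{q\text{ tile of }c}h(|q|)\le\Lambda\, h(|c|)\quad\text{for all cubes }c
\end{equation}
holds with $\Lambda=(2m+2)^n$. For $h(x)=x^{\beta/n}$ the sum is at most $(\ell(c)/p+2)^np^\beta$, so in that case we may take
\begin{equation}\label{E:LambdaBeta}
\Lambda=(2m)^{n-\beta}(1+2/m)^n.
\end{equation}

\begin{lem}\label{L:Round}
Assume \eqref{E:Lambda}. Let $\lambda>0$ and $0<u_0<u_1<1$, and put
\[
L=\lambda\Big(1+\frac2m\Big)^n+\frac{\Lambda e^{-\lambda u_0}}{u_1-u_0}.
\]
For any weighted family of finite cost $A$, the set $\{\phi>u_1\}$ has a cover by cubes of cost at most $LA$. In particular,
\begin{equation}\label{E:Round}
M_h(R)\le\max\Big(L,\frac1{1-u_1}\Big)\,W_h(R).
\end{equation}
\end{lem}

\begin{proof}
For a dyadic cube $q$, let $b_q$ be the sum of the $a_j$ for which $q$ is a tile of $c_j$. By \eqref{E:Lambda},
\begin{equation}\label{E:bq}
\sum_qb_qh(|q|)\le\Lambda A.
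\end{equation}
Set $F(q)=\sum_{q'\supseteq q}b_{q'}$. This is the total weight of those $c_j$ which have a tile containing $q$. It is finite by \eqref{E:bq}, since $h$ is increasing.

Consider the chain of dyadic cubes containing a point $x$. As the cubes grow, $F$ tends to $0$, being the tail of a convergent series. As they shrink, $F$ increases to $\sum_{q\ni x}b_q\ge\phi(x)$. Hence, for every $u>0$, the family
\[
\mathcal S_u=\{q: F(\hat q)\le u<F(q)\}
\]
covers $\{\phi>u\}$. A given $q$ belongs to $\mathcal S_u$ for a set of $u$ of length $F(q)-F(\hat q)=b_q$. Integrating in $u$ and using \eqref{E:bq}, we find $u\in[u_0,u_1]$ with
\[
\sum_{q\in\mathcal S_u}h(|q|)\le\frac{\Lambda A}{u_1-u_0}.
\]

Now select the cubes $\tilde c_j$ independently, with probabilities $1-e^{-\lambda a_j}\le\lambda a_j$. By \eqref{R1}, their expected cost is at most $\lambda(1+2/m)^nA$. If $q$ lies in a tile of $c_j$, then $q\subset\tilde c_j$. So a cube $q\in\mathcal S_u$ is contained in no selected cube with probability at most $e^{-\lambda F(q)}\le e^{-\lambda u_0}$. Add the closures of all such $q$ to the selected cubes. The resulting family always covers $\{\phi>u_1\}$, and its expected cost is at most $LA$. Some outcome therefore has cost at most $LA$.

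Outside this cover we have $\phi\le u_1$, and so $R\le R(1-\phi)_+/(1-u_1)$. This gives \eqref{E:Round}.
\end{proof}

\subsection{Intervals}
On the line, weights can be removed at no cost. The reason is the following classical coloring property, whose proof we recall.

\begin{lem}\label{L:Color}
Let $N\ge1$ be an integer. Any finite list of closed intervals can be divided into $N$ classes, some possibly empty, so that a point lying in exactly $i$ of the intervals is covered by at least $\min(i,N)$ of the classes.
\end{lem}

\begin{proof}
The \emph{reach} of a class is its largest right endpoint, or $-\infty$ if the class is empty. Go through the intervals in increasing order of left endpoint, and put each in a class whose reach is currently least.

Fix $x$, and stop when all intervals with left endpoint at most $x$ have been placed. At this moment, every class of reach at least $x$ covers $x$. If all $N$ classes have reach at least $x$, we are done. Otherwise the least reach has been below $x$ throughout. Then each interval containing $x$ was put in a class that did not yet cover $x$, so these intervals lie in distinct classes.
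\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{T:Main}(ii)]
By part (i), it suffices to prove $M_h(R)\le W_h(R)$. Take a weighted family of finite cost $A$, and let $0<\epsilon<1$. Choose $j_0$ so that the weighted subfamily with $j>j_0$ has cost at most $\epsilon^2$. Apply Lemma \ref{L:Round} to this subfamily with
\[
m=1,\quad\Lambda=4,\quad\lambda=1/\epsilon,\quad u_0=\epsilon/2,\quad u_1=\epsilon.
\]
We obtain a family $\mathcal G$ of cost at most $11\epsilon$ such that $\sum_{j>j_0}a_j1_{c_j}\le\epsilon$ outside the union $U$ of $\mathcal G$.

For an integer $N\ge1$, take $n_j=\lceil Na_j/(1-\epsilon)\rceil$ copies of $c_j$ for each $j\le j_0$, and put $\psi=N^{-1}\sum_{j\le j_0}n_j1_{c_j}$. Outside $U$ we have $\psi\ge(\phi-\epsilon)/(1-\epsilon)$, and hence $(1-\psi)_+\le(1-\phi)_+/(1-\epsilon)$.

Divide the copies into $N$ classes by Lemma \ref{L:Color}. A point $x$ is missed by at most $N(1-\psi(x))_+$ classes. Adjoin $\mathcal G$ to each class, use the resulting $N$ families in the definition of $M_h(R)$, and average:
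\[
M_h(R)\le11\epsilon+\frac1N\sum_{j\le j_0}n_jh(|c_j|)+\frac1{1-\epsilon}\int R\,(1-\phi)_+.
\]
Letting $N\to\infty$ and then $\epsilon\to0$, we get $M_h(R)\le A+\int R(1-\phi)_+$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:Main}(iii)]
In Lemma \ref{L:Round}, choose $m=n\log n$, $\Lambda=(2m+2)^n$ and
\[
u_0=1-\frac1n,\qquad u_1=1-\frac1{2n},\qquad\lambda=\frac n{n-1}\log(2n\Lambda).
\]
The second term of $L$ then equals $1$. Moreover,
\[
\lambda=n\log n+n\log\log n+O(n),\qquad(1+2/m)^n\le e^{2/\log n}=1+O(1/\log n).
\]
Therefore $\max(L,2n)\le n\log n+n\log\log n+O(n)$. The bound follows from \eqref{E:Round} and part (i).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:Frostman}]
Choose $m=n$, $u_0=1/4$, $u_1=1/2$ and $\lambda=4(n-\beta)\log2n$. By \eqref{E:LambdaBeta} we may take $\Lambda=e^2(2n)^{n-\beta}$, so that
\[
L\le4e^2\big(1+(n-\beta)\log2n\big).
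\]
As $4e^2<30$, the bound on $K(n,\beta)$ follows from \eqref{E:Round} and Theorem \ref{T:Main}(i).

For $K^*(n,\beta)$ we use Howroyd's argument. Let $E$ be compact. For real $f\in C(E)$, let $\pi(f)$ be the infimum of the costs of weighted families with $\phi\ge f$ on $E$. The functional $\pi$ is sublinear and vanishes on non-positive functions. By the Hahn--Banach and Riesz theorems, there is a positive measure $\mu$ on $E$ with $\mu(E)=\pi(1)$ and $\int f\,d\mu\le\pi(f)$ for all $f$. Testing on continuous functions lying between $1_c$ and the indicator of a slightly larger cube gives \eqref{E:Frost}. Finally, Lemma \ref{L:Round} gives $\hil^\beta_\infty(E)\le L\pi(1)=L\mu(E)$.
\end{proof}

\begin{rem}\label{R:Bodies}
Replace cubes by the homothets $c=z+tB$, $t>0$, of a convex body $B\subset\R^n$, $n\ge2$, in the definitions of $S_h$, $W_h$ and $M_h$. An affine change of variables only rescales the data, so by John's theorem we may assume
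\[
[-1,1]^n\subset B\subset[-n^{3/2},n^{3/2}]^n.
\]
The proof of Theorem \ref{T:Main}(i) is unchanged, with parameters $(z,t)$. In Lemma \ref{L:Round}, use tiles of side $p\in(t/(2m),t/m]$. There are at most $\Lambda=(4mn^{3/2}+2)^n$ of them, and by convexity they lie in $z+(1+1/m)tB$. Each tile lies in a translate of $pB$, which we use as its repair set, so that $h(|q|)$ is replaced by $h(p^n|B|)\le h(|c|)$. Taking $m=n$, $u_0=1/4$, $u_1=1/2$ and $\lambda=4\log\Lambda$, we get $M_h(R)\le Cn\log n\cdot S_h(R)$ with $C$ independent of $B$ and $n$.
\end{rem}

\section{Sets which are expensive to cover}\label{S:Lower}

Fix an integer $d\ge16$, write $[d]=\{1,\dots,d\}$, and put
\[
k=\lfloor d/16\rfloor,\qquad r=\lfloor\log_2d\rfloor-3,\qquad\kappa=\frac d{d-1}.
\]
Note that $\kappa^{2k}\le e^{2k/(d-1)}<2$. A \emph{sign vector} is an element of $\{-1,1\}^d$.

We shall construct a set which has a weighted cover by cubes of $k$ different sizes. Given a cheap ordinary cover, we encode its cubes by sign vectors and build an uncovered point four coordinates at a time. Each step can escape $r$ cubes, and this produces a gap of order $kr$.

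\subsection{Avoiding a few sign vectors}
Four random signs agree with a given vector with probability $1/16$. The first lemma shows that we can avoid $r$ given vectors while barely increasing this probability for the others. Its pigeonhole step is the one used for the Hamming bound in coding theory.

\begin{lem}\label{L:Four}
Let $U\subset[d]$ have at least $d/2+1$ elements, and let at most $r$ sign vectors, called targets, be given. There are a random four-element set $J\subset U$ and random signs $(\sigma_i)_{i\in J}$ such that
\begin{enumerate}[(a)]
\item no target ever agrees with $\sigma$ on $J$,
\item every sign vector agrees with $\sigma$ on $J$ with probability at most $\kappa/16$.
\end{enumerate}
\end{lem}

\begin{proof}
For a pair $e=\{i,j\}\subset U$ and a sign vector $v$, write $v_e=v_iv_j$. There are at least $d^2/8$ pairs, and $2^r\le d/8$. So there is a set $\mathcal E$ of $N\ge d$ pairs such that, for each target $v$, the value $v_e$ is the same for all $e\in\mathcal E$.

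Choose distinct $e,e'\in\mathcal E$ uniformly at random. Their symmetric difference $\Delta$ has two or four elements. Extend it by any fixed rule to a four-element set $J\subset U$. Then choose $\sigma$ uniformly among the eight sign patterns on $J$ with $\prod_{i\in\Delta}\sigma_i=-1$.

Since $\prod_{i\in\Delta}v_i=v_ev_{e'}$, the conditional probability, given $e$ and $e'$, that a vector $v$ agrees with $\sigma$ on $J$ is $(1-v_ev_{e'})/16$. This vanishes for the targets, which proves (a). For an arbitrary $v$, the mean of $v_ev_{e'}$ equals
\[
\frac{\big(\sum_{e\in\mathcal E}v_e\big)^2-N}{N(N-1)}\ge-\frac1{d-1},
\]
which proves (b).
\end{proof}

\subsection{Avoiding many sign vectors}

\begin{lem}\label{L:Schedule}
Consider a finite list of sign vectors, repetitions allowed, in which each entry $v$ has a rank $g(v)\in\{1,\dots,k\}$. Suppose that
\[
\sum_v16^{-g(v)}\le\frac{kr}{64}.
\]
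Then there are a sign vector $\sigma$ and sets $J^1\subset\dots\subset J^k\subset[d]$ such that
\begin{enumerate}[(a)]
\item no entry $v$ agrees with $\sigma$ on $J^{g(v)}$,
\item $\#J^g=4g$ for at least $k/2$ values of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct sets $\emptyset=J_0\subset J_1\subset\dots\subset J_{2k}$ with $\#J_t=4t$, defining $\sigma$ on them as we go. An entry is \emph{alive} at time $t$ if it agrees with $\sigma$ on $J_t$. Put
\[
\Phi_t=\sum_{v\text{ alive at time }t}16^{\,t-g(v)},
\]
so that $\Phi_0\le kr/64$.

At step $t$, look at the entries of rank at most $t$ which are alive at time $t-1$. If there are at most $r$ of them, take them all as targets and call $t$ \emph{clean}. Otherwise take any $r$ of them as targets. The set $U=[d]\setminus J_{t-1}$ has at least $d-(8k-4)\ge d/2+4$ elements, so Lemma \ref{L:Four} applies. Comparing with the expectation, we find four new coordinates and signs for which no target stays alive and
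\[
\Phi_t\le\kappa\Big(\Phi_{t-1}-\sum_{\text{targets }v}16^{\,t-1-g(v)}\Big).
\]
If $t$ is not clean, the last sum is at least $r/16$. Thus $\kappa^{-t}\Phi_t$ is non-negative and never increases, and at each step which is not clean it drops by at least $\kappa^{-(t-1)}r/16\ge r/32$. There are therefore at most $32\Phi_0/r\le k/2$ such steps.

In particular, one of the times $k,\dots,2k$ is clean. For $1\le g\le k$, let $t(g)$ be the first clean time which is at least $g$, and set $J^g=J_{t(g)}$. Extend $\sigma$ arbitrarily to $[d]$. At a clean time $t$, no entry of rank at most $t$ is alive, which gives (a). At least $k/2$ of the times $1,\dots,k$ are clean, and $t(g)=g$ for these, which gives (b).
\end{proof}

\subsection{The extremal set}
Assume now that
\begin{equation}\label{E:dbeta}
2d\le\min(\beta,n-\beta).
\end{equation}
Define side lengths $s_0=2$ and $s_g=16^{(k+1-g)/\beta}$ for $1\le g\le k$. Since $4k/\beta\le1/8$, we have $2=s_0>s_1>\dots>s_k>1$. Put $\rho_g=s_{g-1}-1$, so that
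\[
1=\rho_1>\rho_2>\dots>\rho_{k+1}>0.
\]
For $1\le g\le k$ and $\varepsilon\in\{-1,1\}^{2d}$, the set
\[
Q(g,\varepsilon)=\prod_{i=1}^{2d}\varepsilon_i\,[-\rho_{g+1},1]
\]
is a cube of side $s_g$ in $\R^{2d}$. We define
\[
\phi=\frac2k\sum_{g=1}^k2^{4g-d}\sum_\varepsilon1_{Q(g,\varepsilon)},\qquad E_0=\{\phi\ge1\},\qquad E=E_0\times[0,1]^{n-2d}.
\]
The set $E_0$ is a finite union of intersections of the cubes $Q(g,\varepsilon)$. Each such intersection is a closed box containing a neighborhood of the origin. Hence $E_0$ is compact and is the closure of its interior.

\begin{prop}\label{P:Gap}
Let $P=2^d16^k$.
\begin{enumerate}[(a)]
\item Every positive measure on $E$ satisfying \eqref{E:Frost} has mass at most $32P$.
\item Every countable family of cubes which covers almost all of $E$ satisfies $\sum_c\ell(c)^\beta>Pkr/64$.
\end{enumerate}
\end{prop}

\begin{proof}
Give the cube $Q(g,\varepsilon)\times[0,s_g]^{n-2d}$ the weight $(2/k)2^{4g-d}$. The covering function of this weighted family is at least $1$ on $E$, and its cost is
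\[
\frac2k\sum_{g=1}^k2^{4g-d}\,2^{2d}\,16^{k+1-g}=32P.
\]
This proves (a).

To prove (b), suppose that some family covers almost all of $E$ and has $\sum_c\ell(c)^\beta\le Pkr/64$. Since
\[
Pkr/64\le2^{5d/4}d^2/1024<2^{2d}\le2^\beta,
\]
all of its cubes have side less than $2$. Define the \emph{rank} $g(c)$ of a cube as the largest $g\in\{1,\dots,k\}$ with
\begin{equation}\label{E:Rank}
\ell(c)<s_{g-1}=1+\rho_g.
\end{equation}

\smallskip
\textbf{Step 1: passing to a slice.}
Write $c=c'\times c''$ with $c'\subset\R^{2d}$ and $c''\subset\R^{n-2d}$. We claim that
\[
16^{k-g(c)}\,\big|c''\cap[0,1]^{n-2d}\big|\le\ell(c)^\beta.
\]
If $g(c)<k$, this holds because $\ell(c)\ge s_{g(c)}$. If $g(c)=k$, the left side is at most $\min(1,\ell(c)^{n-2d})$, and $n-2d\ge\beta$ by \eqref{E:dbeta}.

By Fubini's theorem, there is $y\in[0,1]^{n-2d}$ such that the family $\mathcal C$ of those $c'$ with $y\in c''$ covers almost all of $E_0$ and satisfies
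\begin{equation}\label{E:Slice}
\sum_{c'\in\mathcal C}16^{-g(c')}\le2^d\,\frac{kr}{64}.
\end{equation}
Here $c'$ has the same side length and rank as $c$. By \eqref{E:Slice} the family $\mathcal C$ is finite, so its union is closed. Since $E_0$ is the closure of its interior, $\mathcal C$ covers all of $E_0$.

\smallskip
\textbf{Step 2: passing to sign vectors.}
For each $i\in[d]$, choose one of the two coordinates $2i-1,2i$, call it $\alpha(i)$, and call the other one $\omega(i)$. Choose also a sign $\eta_i$. All these choices are uniform and independent.

To a cube $c'=I_1\times\dots\times I_{2d}\in\mathcal C$ we attach a set $\mathcal V(c')$ of sign vectors. If $\eta_i\in I_{\alpha(i)}$ for all $i$, we put
\[
\mathcal V(c')=\big\{v\in\{-1,1\}^d:\ -v_i\notin I_{\omega(i)}\text{ for all }i\big\}.
\]
Otherwise we put $\mathcal V(c')=\emptyset$.

Let $e_j$ be the number of points of $\{-1,1\}$ in $I_j$. Then $e_j\in\{0,1\}$, because $I_j$ has length less than $2$. The number $\#\mathcal V(c')$ is the product of the $d$ independent factors $1_{I_{\alpha(i)}}(\eta_i)\,(2-e_{\omega(i)})$. The mean of the $i$-th factor is
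\[
\frac{e_{2i-1}(2-e_{2i})+e_{2i}(2-e_{2i-1})}4=\frac{e_{2i-1}+e_{2i}-e_{2i-1}e_{2i}}2\le\frac12.
\]
So $\#\mathcal V(c')$ has mean at most $2^{-d}$. By \eqref{E:Slice}, we can fix $\alpha,\omega,\eta$ for which
\[
\sum_{c'\in\mathcal C}16^{-g(c')}\,\#\mathcal V(c')\le\frac{kr}{64}.
\]
List the members of all the sets $\mathcal V(c')$, giving those of $\mathcal V(c')$ the rank $g(c')$. Lemma \ref{L:Schedule} applies to this list and yields $\sigma$ and $J^1\subset\dots\subset J^k$.

\smallskip
\textbf{Step 3: an uncovered point.}
With $J^0=\emptyset$, define $x\in\R^{2d}$ by
\[
x_{\alpha(i)}=\eta_i,\qquad
x_{\omega(i)}=\begin{cases}\sigma_i\rho_g,&i\in J^g\setminus J^{g-1},\ 1\le g\le k,\\0,&i\notin J^k.\end{cases}
\]
Suppose that $\#J^g=4g$. All coordinates of $x$ have modulus at most $1$, and the $d-4g$ coordinates $x_{\omega(i)}$ with $i\notin J^g$ have modulus at most $\rho_{g+1}$. Hence $x\in Q(g,\varepsilon)$ whenever $\varepsilon$ matches the signs of the other $d+4g$ coordinates. There are $2^{d-4g}$ such $\varepsilon$, so this value of $g$ contributes at least $2/k$ to $\phi(x)$. By Lemma \ref{L:Schedule}(b) we get $\phi(x)\ge1$, that is, $x\in E_0$.

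It follows that $x$ lies in some $c'=I_1\times\dots\times I_{2d}\in\mathcal C$, of rank $g$, say. In particular, $\eta_i\in I_{\alpha(i)}$ for all $i$. If $i\in J^g$, the point $x_{\omega(i)}\in I_{\omega(i)}$ is at distance at least $1+\rho_g$ from $-\sigma_i$, so $-\sigma_i\notin I_{\omega(i)}$ by \eqref{E:Rank}. If $i\notin J^g$, at least one of the points $\pm1$ lies outside $I_{\omega(i)}$. Therefore some $v\in\mathcal V(c')$ agrees with $\sigma$ on $J^g$. This contradicts Lemma \ref{L:Schedule}(a).
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[End of the proofs of Theorems \ref{T:Main} and \ref{T:Frostman}]
The constants $K^*(n,\beta)$ and $K(n,\beta)$ are at least $1$. After decreasing $\gamma$, we may therefore assume $D\ge32$. Then $d=\lfloor D/2\rfloor\ge16$ satisfies \eqref{E:dbeta}, and Proposition \ref{P:Gap} gives
\[
K^*(n,\beta)\ge\frac{kr}{2048}\ge\gamma\,D\log D.
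\]

Next let $h(x)=x^{\beta/n}$, and let $R$ equal $\infty$ on $E$ and $0$ elsewhere. Each $f\in\FF_n(R,h)$ is the density of a measure on $E$ satisfying \eqref{E:Frost}, so $S_h(R)\le32P$. A family which gives a finite value in the definition of $M_h(R)$ must cover almost all of $E$, so $M_h(R)\ge Pkr/64$. Hence $K(n,\beta)\ge kr/2048$ as well, and Theorem \ref{T:Frostman} is proved.

Finally, $K_n\ge\max(1,K(n,n/2))$. This gives the lower bound in Theorem \ref{T:Main}(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} M. Albert, M. Badger and A. Genschaw, \emph{One-ring Bourgain alternative and a 5-decimal bound on the dimension of harmonic measure}, arXiv:2610.28037.

\bibitem{AS} S. Artstein-Avidan and B. A. Slomka, \emph{On weighted covering numbers and the Levi--Hadwiger conjecture}, arXiv:1310.7892.

\bibitem{Bad} M. Badger, \emph{Method I revisited: extension, continuity, and applications}, arXiv:2609.29944.

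\bibitem{BM} L. Bergqvist and B. Malman, \emph{Distributing mass under a pointwise bound and an application to weighted polynomial approximation}, arXiv:2408.05222.

\bibitem{BGLPS} B. Bukh, J. Gao, X. Liu, O. Pikhurko and S. Sun, \emph{Covering large-dimensional Euclidean spaces by random translates of a given convex body}, arXiv:2510.25685.

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{How} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{70} (1995), 581--604.

\bibitem{KS} D. J. Kleitman and J. Spencer, \emph{Families of $k$-independent sets}, Discrete Math. \textbf{6} (1973), 255--262.

\bibitem{Mal} B. Malman, \emph{Weighted Korenblum--Roberts theory}, arXiv:2503.20054.

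\bibitem{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Nas} M. Nasz\'odi, \emph{On some covering problems in geometry}, arXiv:1404.1691.

\bibitem{OAI} OpenAI, \emph{Translative covering densities of order $n\log n$}, preprint, September 2026, github.com/openai/math.

\bibitem{Rog} C. A. Rogers, \emph{A note on coverings}, Mathematika \textbf{4} (1957), 1--6.

\end{thebibliography}

\end{document}
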